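\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[AF-algebras with no groupoid realization]
{$K$-theoretic obstructions to realizing AF-algebras as graph algebras and groupoid algebras}
\author{Claude}
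\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an AF-algebra whose ordered $K_0$-group is not that of any AF-algebra arising from a graph, an Exel-Laca matrix, an ultragraph, or any twisted \'etale groupoid, of any cardinality. The group has cardinality $\aleph_2$, which is the least possible. We also obtain an AF-algebra of density $\aleph_1$ that is not Morita equivalent to the $C^*$-algebra of a twisted \'etale groupoid, and a simple unital AF-algebra whose trace simplex is not a simplex of invariant measures. All of the results are theorems of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

AF-algebras have long been the first test for any method of building $C^*$-algebras from combinatorial data. Drinen showed that a separable AF-algebra is always Morita equivalent to a graph $C^*$-algebra \cite{Dri}, and the same is true with Exel-Laca algebras or ultragraph algebras in place of graph algebras \cite{KMST}. Katsura, Sims, and Tomforde \cite{KST} studied the finer problem of realization up to isomorphism, and their work was continued in \cite{EKRT}. They observed that all three classes attain every countable dimension group, so that an obstruction to realizing a separable AF-algebra can only lie in the scale.

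The three classes sit inside a much larger one, the $C^*$-algebras of twisted \'etale groupoids, which we call \emph{groupoid algebras}. This class contains the twisted crossed products of commutative $C^*$-algebras by discrete groups, the algebras of finitely aligned higher-rank graphs, and all $C^*$-algebras with a Cartan subalgebra. Here even the scale is no obstacle: every separable AF-algebra is a groupoid algebra \cite{Ren}. Li proved that groupoid algebras attain the Elliott invariant of every classifiable simple $C^*$-algebra \cite{Li}, and Downarowicz proved that every metrizable Choquet simplex is the simplex of invariant measures of a minimal homeomorphism \cite{Dow}.

None of these objects has to be countable. Exel and Laca allowed arbitrary index sets from the outset \cite{EL}, and an AF-algebra in general is the closure of a directed union of finite-dimensional subalgebras \cite{Kat,FK}. This leads to the following problem.

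\vskip1ex
\noindent\textbf{Question:} Does every AF-algebra have a combinatorial model up to Morita equivalence? If not, does it at least share its $K$-theory with an AF-algebra that has one?
\vskip1ex

We show that both answers are negative, even when every twisted \'etale groupoid is admitted as a model. Our main result is contained in Theorem~\ref{thm:main}.

\begin{theorem*}
There is a unital AF-algebra $D$ of density $\aleph_2$, with all irreducible representations of dimension at most $3$, such that no AF-algebra whose ordered $K_0$-group is isomorphic to that of $D$ is a groupoid algebra.
\end{theorem*}

Thus a dimension group can be attained by AF-algebras and yet prevent every one of them from having a Cartan subalgebra. The groupoids in the theorem may have any cardinality, any isotropy, and any twist, and they need not be Hausdorff. We also prove the following.
\begin{itemize}
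\item There is a unital AF-algebra of density $\aleph_1$ that is not Morita equivalent to a groupoid algebra (Theorem~\ref{thm:main}).
\item There is a simple unital AF-algebra of density $\aleph_2$ whose trace simplex is not the simplex of invariant measures of any \'etale groupoid. No unital $C^*$-algebra with this trace simplex has a $C^*$-diagonal (Theorem~\ref{thm:simple}).
\item Every dimension group of cardinality at most $\aleph_1$ is attained by an AF-algebra coming from a principal groupoid (Proposition~\ref{prp:aleph1}). Hence $\aleph_2$ cannot be lowered in either of the places where it appears.
\end{itemize}
Our examples are necessarily nonseparable, and we do not address the isomorphism problem for separable AF-algebras posed in \cite{KST}.

The closest earlier result is Wehrung's construction of a dimension group of cardinality $\aleph_2$ that is not the $K_0$-group of any von Neumann regular ring \cite{Weh}. That group is not attained by any AF-algebra, so it does not separate AF-algebras from their models. We take from \cite{Weh} the idea of using free sets to recover a finite configuration from a large ordered group. Individual $C^*$-algebras without models of various kinds are also known. There are subhomogeneous algebras with no Cartan subalgebra \cite{LR}, and $\mathcal{B}(H)$ is not the reduced algebra of a twisted Hausdorff \'etale groupoid when $H$ is infinite dimensional \cite{BGP}. Under Jensen's diamond principle there are simple AF-algebras that are not isomorphic to their opposites \cite{FH}, and these cannot come from untwisted groupoids \cite{BS}. Those arguments concern particular algebras, and they place no restriction on the range of $K$-theory.

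The source of our obstruction is the geometry of lines in $\C^3$. We build $D$ so that its $K$-theory records which pairs of lines are orthogonal. Any algebra with the same $K$-theory must then reproduce these orthogonality relations in its representations. Gleason's theorem \cite{Gle} shows that the resulting projections vary in an essentially continuous way, whereas a groupoid model confines the absolute values of their matrix entries to a finite set. For traces the same argument reduces to the theorem of Kochen and Specker \cite{KS}.

The plan of the paper is as follows. In \S\ref{sec:prelim} we fix conventions and state the results from set theory that we use. In \S\ref{sec:lemmas} we prove three lemmas about lines, matrices, and representations of groupoid algebras. In \S\ref{sec:main} we construct our AF-algebras and prove the results above, and in \S\ref{sec:summary} we tabulate what holds at each density.

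\section{Preliminaries}\label{sec:prelim}

\subsection{AF-algebras}

An \emph{AF-algebra} is a $C^*$-algebra that is the closure of a directed union of finite-dimensional $*$-subalgebras. The \emph{density} of a $C^*$-algebra is the least cardinality of a dense subset. We write $V(B)$ for the monoid of Murray-von Neumann classes of projections in matrices over $B$, and $T(B)$ for the set of tracial states. An AF-algebra $B$ has real rank zero and satisfies $V(B)=K_0(B)^+$.

We use the following standard facts about a $C^*$-algebra $B$ of real rank zero \cite{BP,Zha,AGOP}. Each positive element is a limit of positive elements with finite spectrum. The map $J\mapsto V(J)$ is a lattice isomorphism from the closed ideals of $B$ onto the order ideals of $V(B)$, and $V(B/J)\cong V(B)/V(J)$. If $V(B)\cong\N$, then $B$ is simple and has a minimal projection, so $B\cong\K(H)$ for some Hilbert space $H$. Finally, Morita equivalence preserves both real rank zero and the monoid $V$.

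\subsection{Groupoid algebras}

General references are \cite{Ren,Pat,Exe,Kum}. An \emph{\'etale groupoid} $G$ is assumed to have a locally compact Hausdorff unit space $X$. We do not assume that $G$ is Hausdorff or second countable. A \emph{twist} is a central extension $\Sigma$ of $G$ by $\T$, which we regard as the set of unit vectors in a line bundle over $G$.

Let $N$ be the set of all sections of this bundle that are obtained by extending by zero a continuous compactly supported section over an open bisection. Then $N$ is closed under products, adjoints, and scalar multiples. It contains $C_c(X)$, and $n^*C_0(X)n\subseteq C_c(X)$ for $n\in N$. For each $x\in X$ the span of $N$ has a regular representation $\lambda_x$ on the square-summable sections over $s^{-1}(x)$.

\begin{definition}
A \emph{groupoid algebra} is a completion of the span of $N$, for some $G$ and $\Sigma$, in a $C^*$-norm for which all the $\lambda_x$ are continuous.
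\end{definition}

Both the full and the reduced $C^*$-algebra of $(G,\Sigma)$ are groupoid algebras. A $C^*$-algebra has a Cartan subalgebra only if it is the reduced algebra of a twisted Hausdorff \'etale groupoid, and it has a $C^*$-diagonal only if this groupoid can be taken to be principal. See \cite{Kum,Ren2}, and \cite{Raa} for the nonseparable case.

\begin{remark}\label{rem:graphs}
Graph algebras, Exel-Laca algebras, and ultragraph algebras of any cardinality are groupoid algebras. In each case the generators produce an inverse semigroup $S$, and the remaining defining relations involve only idempotents. The algebra is therefore the quotient of $C^*(S)$ by an ideal generated by linear combinations of idempotents. Such a quotient is the full $C^*$-algebra of the restriction of the universal groupoid of $S$ to a closed invariant set \cite{Pat,Exe}. These identifications do not depend on countability.
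\end{remark}

\subsection{Free sets}

We need two classical theorems of ZFC, both of which can be found in \cite{EHMR}.
\begin{itemize}
\item (L\'az\'ar \cite{Laz}.) Let $\Lambda$ have regular uncountable cardinality, and let $\Phi(i)$ be a finite set for each $i\in\Lambda$. Then there is $\Lambda'\subseteq\Lambda$ with $|\Lambda'|=|\Lambda|$ such that $\Phi(i)\cap\Lambda'\subseteq\{i\}$ for all $i\in\Lambda'$.
\item (Hajnal and M\'at\'e \cite{HM}.) Let $|\Lambda|=\aleph_2$, and let $\Phi(\{i,j\})$ be a finite set for each two-element subset of $\Lambda$. Then there are arbitrarily large finite sets $\Lambda'\subseteq\Lambda$ such that $\Phi(\{i,j\})\cap\Lambda'\subseteq\{i,j\}$ for all distinct $i,j\in\Lambda'$.
\end{itemize}

\begin{lemma}\label{lem:free}
Let $W$ be a finite set and $\Lambda$ a set. Suppose that finite sets $S_a$ and $S_{a,b}$ are given for all $a,b\in W\times\Lambda$. Assume either that $|\Lambda|=\aleph_2$, or that $|\Lambda|=\aleph_1$ and $S_{a,b}=S_a\cup S_b$ for all $a,b$. Then there is $F\subseteq W\times\Lambda$, containing exactly one element with each first coordinate, such that
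\[
F\cap S_a\subseteq\{a\}\quad\text{and}\quad F\cap S_{a,b}\subseteq\{a,b\}
\qquad\text{for all distinct }a,b\in F.
\]
\end{lemma}

\begin{proof}
We may assume that the given sets lie in $W\times\Lambda$. Let $\Phi(i)$ consist of the second coordinates of the elements of $\bigcup_{v\in W}S_{(v,i)}$, and use L\'az\'ar's theorem to shrink $\Lambda$. In the second case, any choice of distinct indices $i_v\in\Lambda$ now gives a suitable set $F=\{(v,i_v):v\in W\}$. In the first case, let $\Phi(\{i,j\})$ consist of the second coordinates of the elements of all $S_{a,b}$ with $a,b\in W\times\{i,j\}$. Then choose the distinct indices $i_v$ from a set provided by the theorem of Hajnal and M\'at\'e.
\end{proof}

\section{Some technical lemmas}\label{sec:lemmas}

A \emph{line} is a one-dimensional subspace of $\C^3$, and a \emph{frame} is a set of three mutually orthogonal lines. Let $\ell_1,\ell_2,\ell_3$ be the coordinate axes. Gleason's theorem \cite{Gle} says that a nonnegative function on the set of all lines that has the same sum on every frame is of the form $\C\xi\mapsto\langle x\xi,\xi\rangle$, for $\|\xi\|=1$, where $x\in M_3(\C)$. We extract a finite statement from it by compactness, a device used by Pitowsky \cite{Pit}.

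\begin{lemma}\label{lem:gleason}
For each $m\geq1$ there is a finite set $W_m$ of lines, containing $\ell_1,\ell_2,\ell_3$, with the following property. Suppose that $f\colon W_m\to\C$ satisfies $|f|\leq1$, that $f$ has the same sum on all frames in $W_m$, and that $|f|$ takes at most $m$ values. Then $|f(\ell_i)-f(\ell_j)|<1/m$ for all $i,j$.
\end{lemma}

\begin{proof}
In the compact space of all functions from the set of lines to the closed unit disc, consider the following closed conditions:
\begin{itemize}
\item for each pair of frames, the two sums agree;
\item for each set of $m+1$ lines, two of them give the same value of $|f|$;
\item $\max_{i,j}|f(\ell_i)-f(\ell_j)|\geq1/m$.
\end{itemize}
If the lemma fails, any finitely many of these conditions can be met, so some $f$ meets them all. Gleason's theorem, applied to $1+\operatorname{Re}f$ and $1+\operatorname{Im}f$, shows that the range of $f$ is the numerical range of a matrix. It is therefore convex. It also lies in a finite union of circles, so it is a single point. This contradicts the last condition.
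\end{proof}

\begin{definition}
A \emph{$J$-pair} in $M_d(\C)$ is a pair $(C,K)$, where $C$ is a commutative unital $*$-subalgebra of $M_d(\C)$ and $K$ is a group of unitaries that normalizes $C$ and has an abelian subgroup of index at most $J$. We write $KC=\{wz:w\in K,\ z\in C\}$. A projection is \emph{adapted} to $(C,K)$ if it lies in the center of the unital $*$-algebra generated by some subset of $KC$.
\end{definition}

\begin{lemma}\label{lem:matrix}
For all $d$ and $J$ there is an integer $m(d,J)$ with the following property. For every $J$-pair $(C,K)$ in $M_d(\C)$ there is an orthonormal basis $\xi_1,\dots,\xi_d$ such that the set
\[
\{\,|\langle P\xi_s,\xi_t\rangle| : P\text{ is adapted to }(C,K),\ 1\leq s,t\leq d\,\}
\]
has at most $m(d,J)$ elements.
\end{lemma}

\begin{proof}
The group $K$ has an abelian normal subgroup $Z$ that commutes with $C$ and has index at most $J_1:=J!\,d!$. Let $E$ be the commutative $*$-algebra generated by $C$ and $Z$, and let $T$ be its unitary group. Then $K$ normalizes $E$, so it permutes the minimal projections of $E$. We choose a basis that diagonalizes $E$.

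Let $L$ be the set of unitaries $w\in M_d(\C)$ such that $we\in\T Ke$ for every minimal projection $e$ of $E$. Then $L$ is a group, and $T$ is a normal subgroup of $L$. Since $Z$ acts by scalars on the range of each $e$, a coset $wT$ is determined by a choice of one coset of $Z$ in $K$ for each $e$. Hence $|L/T|\leq q:=J_1^d$.

Let $R$ be the unital $*$-algebra generated by a subset of $KC$. We claim that $R$ is spanned by the group $H:=R\cap L$. The set $KE$ is closed under products and adjoints, so $R$ is spanned by $R\cap KE$. Let $x\in R\cap KE$, let $f,f'$ be minimal projections of $E_0:=R\cap E$, and suppose that $u:=f'xf$ is nonzero. Then $u\in R\cap KE$, and $u^*u$ and $uu^*$ lie in $E_0$. After scaling, $u$ is therefore a partial isometry from $f$ to $f'$. If $f=f'$, then $u+1-f\in H$. If $f\neq f'$, then $u+u^*+1-f-f'\in H$. Since also $1-2f\in H$, and the span of $H$ is an algebra, that span contains $u$. This proves the claim.

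We now count the algebras $R$ up to conjugation by $T$. There are at most $d^d$ possibilities for $E_0$ and at most $2^q$ for the group $Q:=HT/T$. Fix both, and let $T_0$ be the unitary group of $E_0$. Then $H\cap T=T_0$, so $H/T_0$ is a complement to the abelian normal subgroup $T/T_0$ in the fixed group $HT/T_0$. Up to conjugation by $T/T_0$, such complements are parametrized by $H^1(Q,T/T_0)$. This cohomology group is annihilated by $|Q|$, and $T/T_0$ is a torus of dimension at most $d$. Hence it is a quotient of the first cohomology of $Q$ with coefficients in the $|Q|$-torsion subgroup of $T/T_0$, and it has at most $q^{dq}$ elements.

By the claim, $H$ determines $R$. So the algebras $R$ fall into at most $d^d2^qq^{dq}$ classes under conjugation by $T$. Each $R$ has at most $2^d$ central projections, and conjugation by $T$ does not change the absolute values of matrix entries. We may take $m(d,J)=d^2\,2^d\,d^d\,2^q\,q^{dq}$.
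\end{proof}

Recall that a $C^*$-algebra is \emph{liminal} if its image in every irreducible representation consists of compact operators. This property passes to quotients and to $C^*$-subalgebras.

\begin{lemma}\label{lem:groupoid}
For each $d$ there is an integer $J(d)$ with the following property. Let $B$ be a liminal groupoid algebra, let $\pi$ be a representation of $B$ by compact operators, and let $c\in C_c(X)$ be such that $\pi(c)$ is a projection of rank $d$. Identify the range of $\pi(c)$ with $\C^d$. Then there is a $J(d)$-pair $(C,K)$ in $M_d(\C)$ with $\pi(cNc)\subseteq KC$.
\end{lemma}

\begin{proof}
Put $\cN=\pi(cNc)$ and $C=\pi(C_0(X)c)\subseteq\cN$. Let $e_1,\dots,e_t$ be the minimal projections of $C$, and let $x_j\in X$ be the point with $\pi(f)e_j=f(x_j)e_j$ for $f\in C_0(X)$. The set $\cN$ is closed under products, adjoints, and scalar multiples, and $u^*Cu\subseteq C$ for $u\in\cN$. It follows that each nonzero $ue_j$ is a positive multiple of a partial isometry from $e_j$ to some $e_{j'}$, and that $j\mapsto j'$ is injective for fixed $u$.

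Let $K$ be the set of unitaries $w$ with $we_j\in\cN$ for all $j$. This is a group that normalizes $C$. Call $j$ and $j'$ equivalent if $\cN$ contains a partial isometry from $e_j$ to $e_{j'}$. The partial bijection determined by $u\in\cN$ extends to a permutation that preserves the equivalence classes. Hence the partial isometry in the polar decomposition of $u$ extends to an element of $K$, and so $\cN\subseteq KC$.

We claim that $K$ contains no nonabelian free group. Suppose that it does. Passing to a subgroup of finite index, we obtain such a free group commuting with every $e_j$. Finitely many nontrivial normal subgroups of a free group have nontrivial intersection, so this group acts faithfully on the range of some $e_j$. Put $x=x_j$, and let $\Sigma_x^x$ be the preimage in $\Sigma$ of the isotropy group $G_x^x$.

Given $\sigma\in\Sigma_x^x$ lying over $\gamma$, choose $n\in N$ with $n(\gamma)=\sigma$. The operator $\pi(n)e_j$ depends only on $\sigma$. Indeed, after multiplying on the right by a function in $C_c(X)$ that equals $1$ at $x$, we may assume that two choices $n,n'$ are supported in the same bisection, and then
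\[
\|\pi(n-n')e_j\|^2=\big((n-n')^*(n-n')\big)(x)=0.
\]
We obtain a homomorphism from $\Sigma_x^x$ onto the group of those unitaries of $e_jM_d(\C)e_j$ that lie in $\cN$. Therefore $\Sigma_x^x$ contains a nonabelian free group $\Gamma$. Since $\Gamma$ has trivial center, it meets $\T$ trivially.

Next, $x$ is isolated in its orbit. To see this, let $\gamma$ have source $x$ and range $y$, and choose $n\in N$ with $n(\gamma)\neq0$. The range of $\pi(n)e_j$ is a nonzero space on which $C_0(X)$ acts by evaluation at $y$. These spaces are orthogonal for distinct $y$. If $f\in C_c(X)$ equals $1$ on a neighborhood of $x$, then compactness of $\pi(f)$ shows that this neighborhood contains only finitely many points of the orbit.

We may thus choose $f\in C_c(X)$ that equals $1$ at $x$ and vanishes on the rest of the orbit. Then $\lambda_x(f)$ is the projection onto the sections over $G_x^x$. For $n$ and $\sigma$ as above, $\lambda_x(fnf)$ is left translation by $\sigma$ on those sections. Restricted to $\Gamma$, these translations form a multiple of the regular representation. So $\lambda_x(B)$ contains a copy of $C_r^*(\Gamma)$, which is not liminal. This contradiction proves the claim.

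By the Tits alternative \cite{Tits}, a subgroup of $GL_d(\C)$ with no nonabelian free subgroup has a solvable subgroup of finite index. Hence the identity component of the compact group $\overline K$ is a torus. The subgroup of $K$ that preserves each weight space of this torus has index at most $d!$, and its image in the projective unitary group of each weight space is finite. On each weight space it therefore lies in the product of $\T$ with a finite unitary group. Jordan's theorem says that a finite subgroup of $GL_d(\C)$ has an abelian subgroup of index bounded in terms of $d$. Applying it on each weight space and intersecting, we get an abelian subgroup of $K$ whose index is bounded by a number $J(d)$.
\end{proof}

\section{Realizations of AF-algebras}\label{sec:main}

\subsection{A construction of an AF-algebra from a set of lines}

Let $W_\infty=\bigcup_mW_m$ be the union of the finite sets in Lemma~\ref{lem:gleason}. For a line $\ell$, let $p_\ell\in M_3(\C)$ be the projection onto $\ell$.

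\begin{definition}\label{def:D}
For an infinite cardinal $\kappa$, put $I=W_\infty\times\kappa$ and $\Omega=\{0,1\}^I$. For $a=(\ell,i)\in I$ define a projection $p_a\in C(\Omega,M_3(\C))$ by
\[
p_a(\omega)=\omega(a)\,p_\ell .
\]
For $S\subseteq I$ let $D(S)$ be the unital $C^*$-algebra generated by $\{p_a:a\in S\}$, and put $D_\kappa=D(I)$.
\end{definition}

If $S$ is finite, then $D(S)$ embeds in $C(\{0,1\}^S,M_3(\C))$. Thus $D_\kappa$ is a unital AF-algebra. It has density $\kappa$, and its irreducible representations have dimension at most $3$.

For a finite set $F\subseteq I$, let $\rho_F\colon D_\kappa\to M_3(\C)$ be evaluation at the indicator function of $F$. Then
\begin{equation}\label{eq:local}
\rho_F|_{D(S)}=\rho_{F'}|_{D(S)}\quad\text{whenever }F\cap S=F'\cap S.
\end{equation}
Write $a\perp b$ if the first coordinates of $a$ and $b$ are orthogonal lines. There is a character $\eps$ of $D_\kappa$ that vanishes on every $p_a$. For each $a$ there is also a character $\chi_a$ that takes the value $1$ on $p_a$ and vanishes on the other generators. These characters appear in the decompositions
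\begin{equation}\label{eq:decomp}
\rho_\emptyset\cong\eps\oplus\eps\oplus\eps,\qquad
\rho_{\{a\}}\cong\chi_a\oplus\eps\oplus\eps,\qquad
\rho_{\{a,b\}}\cong\chi_a\oplus\chi_b\oplus\eps\quad(a\perp b).
\end{equation}

\subsection{A sufficient condition for realization}

The next result shows that no obstruction can be found in a dimension group of cardinality $\aleph_1$. It is a straightforward variant of theorems of Goodearl and Handelman \cite{GH} and Dobbertin \cite{Dob}, and we include the proof because it shows that our examples are optimal.

\begin{proposition}\label{prp:aleph1}
Every dimension group of cardinality at most $\aleph_1$ is the ordered $K_0$-group of an AF-algebra of the form $C_r^*(G)$, where $G$ is a principal Hausdorff \'etale groupoid with totally disconnected unit space.
\end{proposition}

\begin{proof}
Consider finite-dimensional $C^*$-algebras with chosen matrix units. Call a $*$-homomorphism between them \emph{standard} if it takes each matrix unit to a sum of matrix units. Every $*$-homomorphism has the same multiplicities as a standard one, and two standard maps with the same multiplicities are conjugate by a permutation matrix. A \emph{standard algebra} is a $*$-algebra that is the union of a family of such subalgebras, called stages, any two of which have standard inclusions into a third.

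Let $R$ be a standard algebra with countably many stages, and choose a cofinal sequence $R_1\subseteq R_2\subseteq\cdots$ of stages with standard inclusions. Let $K_0(R)\to H'$ be an injective positive homomorphism into a countable dimension group. By \cite{EHS} there is a standard algebra $R'=\bigcup_jR_j'$ with $K_0(R')=H'$ in which every positive element of $H'$ is the class of a projection. After telescoping the $R'_j$, the homomorphism is induced by compatible maps $K_0(R_j)\to K_0(R'_j)$, each of which comes from a standard map $\psi_j\colon R_j\to R'_j$. Conjugating successively by permutation matrices, we arrange that $\psi_{j+1}$ extends $\psi_j$. This gives an embedding $R\to R'$ that is standard on stages and induces the given homomorphism.

A dimension group $H$ of cardinality at most $\aleph_1$ is the union of a continuous increasing chain $(H_\alpha)_{\alpha<\omega_1}$ of countable subgroups that are dimension groups in the induced order. We use the preceding paragraph at successor ordinals and take unions at limit ordinals. The result is a standard algebra $R$ with $K_0(R)=H$. Let $B$ be its $C^*$-completion, which is an AF-algebra with $K_0(B)=H$.

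Let $X$ be the spectrum of the $C^*$-algebra generated by the diagonal matrix units. Each matrix unit induces a homeomorphism between compact open subsets of $X$. The union $G$ of the graphs of these homeomorphisms is an equivalence relation. Distinct matrix units of one stage have disjoint graphs, so the graphs form a basis of compact open sets for a Hausdorff \'etale topology on $G$. Sending a matrix unit to the indicator function of its graph identifies $R$ with the algebra of locally constant compactly supported functions on $G$. Since $R$ has only one $C^*$-norm, $B\cong C_r^*(G)$.
\end{proof}

\subsection{Obstructions from $K$-theory}

We first show that the representations $\rho_F$, and the locality property \eqref{eq:local}, leave their mark on any algebra of real rank zero with the same monoid of projections. For a compact operator $x$, let $s_1(x)\geq s_2(x)\geq\cdots$ be its singular values, padded with zeros.

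\begin{lemma}\label{lem:transfer}
Let $B$ have real rank zero, and let $\theta\colon V(B)\to V(D_\kappa)$ be an isomorphism. Then $B$ is liminal. Moreover, there are pairwise inequivalent irreducible representations $\pi_\eps$ and $\pi_a$ $(a\in I)$ of $B$, and a representation $\pi_F$ of $B$ by compact operators for each finite $F\subseteq I$, with the following properties.
\begin{enumerate}
\item We have $\pi_\emptyset\cong\pi_\eps\oplus\pi_\eps\oplus\pi_\eps$ and $\pi_{\{a\}}\cong\pi_a\oplus\pi_\eps\oplus\pi_\eps$. If $a\perp b$, then $\pi_{\{a,b\}}\cong\pi_a\oplus\pi_b\oplus\pi_\eps$.
\item For each $y\in B$ and $\delta>0$ there is a finite set $S\subseteq I$ such that
\[
|s_j(\pi_F(y))-s_j(\pi_{F'}(y))|<\delta\quad\text{for all $j$, whenever }F\cap S=F'\cap S.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a prime AF-algebra, any finitely many nonzero projections have mutually equivalent nonzero subprojections. Since the irreducible representations of $D_\kappa$ have dimension at most $3$, a prime quotient of $D_\kappa$ has no four orthogonal nonzero projections. It is therefore a full matrix algebra. The map $\theta$ identifies the ideal lattices of $B$ and $D_\kappa$, as well as the monoids of corresponding quotients. Hence every prime quotient of $B$ is an algebra of compact operators, and $B$ is liminal.

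In particular, each irreducible representation $\rho$ of $D_\kappa$ corresponds to an irreducible representation $\widehat\rho$ of $B$. For a projection $q\in B$, the rank of $\widehat\rho(q)$ is the rank of the class $\theta[q]$ under $\rho$. Extend $\rho\mapsto\widehat\rho$ to finite direct sums, and put $\pi_\eps=\widehat\eps$, $\pi_a=\widehat{\chi_a}$, and $\pi_F=\widehat{\rho_F}$. Then (1) follows from \eqref{eq:decomp}.

For (2), choose mutually orthogonal projections $q_1,\dots,q_t\in B$ and positive scalars $\alpha_i$ such that $z=\sum_i\alpha_iq_i$ satisfies $\big\||y|-z\big\|<\delta/2$. Choose a finite set $S$ such that every $\theta[q_i]$ is represented by a projection over $D(S)$. By \eqref{eq:local}, the ranks of the $\pi_F(q_i)$ depend only on $F\cap S$. The same is then true of the singular values of $\pi_F(z)$, and these are within less than $\delta/2$ of those of $\pi_F(y)$.
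\end{proof}

We call a set $S$ as in (2) a \emph{$\delta$-support} of $y$.

\begin{theorem}\label{thm:main}
Let $B$ be a $C^*$-algebra, and suppose that one of the following holds:
\begin{enumerate}
\item $\kappa\geq\aleph_2$, the algebra $B$ has real rank zero, and $V(B)\cong V(D_\kappa)$;
\item $\kappa\geq\aleph_1$, and $B$ is Morita equivalent to $D_\kappa$.
\end{enumerate}
Then $B$ is not a groupoid algebra.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:transfer} applies in both cases. In case (2) we take the isomorphism $\theta$ given by an imprimitivity bimodule $\mathcal X$, so that $\pi_F$ is the representation induced from $\rho_F$. Suppose that $B$ is a groupoid algebra, with $X$ and $N$ as in \S\ref{sec:prelim}. We will produce projections that are adapted to a single pair and contradict Lemma~\ref{lem:gleason}.

\smallskip
\noindent\textsc{Step 1: a corner of fixed dimension.}
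Choose a positive $c\in C_c(X)$ with $\pi_\eps(c)\neq0$. Since $\pi_\eps(c)$ is compact, functional calculus lets us assume that it is a projection, of rank $k\geq1$ say. Let $S_0$ be a countable set containing a $1/l$-support of $c$ for every $l\geq1$. If $F\cap S_0=\emptyset$, then $\pi_F(c)$ has the same singular values as $\pi_\emptyset(c)$, so it is a projection of rank $d:=3k$. In particular, $\pi_a(c)$ is a projection of rank $k$ for $a\notin S_0$.

Let $J=J(d)$ be as in Lemma~\ref{lem:groupoid}. Let $m$ be the larger of $d$ and the number $m(d,J)$ of Lemma~\ref{lem:matrix}, and put $W=W_m$.

\smallskip
\noindent\textsc{Step 2: substitutes for the generators.}
Let $a\in I\setminus S_0$. The representations $\pi_a$ and $\pi_\eps$ are inequivalent and $B$ is liminal, so $(\pi_a\oplus\pi_\eps)(B)$ is the direct sum of the two algebras of compact operators. The image of the span of $cNc$ is dense in the finite-dimensional corner determined by $\pi_a(c)\oplus\pi_\eps(c)$, and hence equals that corner. So there is a finite sum $y_a=\sum_jn_{a,j}$, with each $n_{a,j}\in cNc$, such that
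\[
\pi_a(y_a)=\pi_a(c)\qquad\text{and}\qquad\pi_\eps(y_a)=0.
\]
By Lemma~\ref{lem:transfer}(1), $\pi_{\{a\}}(y_a)$ is a projection of rank $k$ that commutes with every $\pi_{\{a\}}(n_{a,j})$, and $\pi_\emptyset(y_a)=0$.

The set $W$ is finite and $S_0$ is countable. By the pigeonhole principle there are an integer $r$ and a set $\Lambda\subseteq\kappa$, of cardinality $\aleph_2$ in case (1) and $\aleph_1$ in case (2), such that $W\times\Lambda$ misses $S_0$ and
\[
y_a=\sum_{j=1}^rn_{a,j}\quad\text{with}\quad\|n_{a,j}\|\leq r
\qquad\text{for all }a\in W\times\Lambda.
\]

\smallskip
\noindent\textsc{Step 3: approximate relations in one representation.}
Let $\delta>0$. For $a\in W\times\Lambda$, choose a finite set $S_a$ that is a $\delta$-support of $y_a$, of $y_a-y_a^*y_a$, and of each commutator $[y_a,n_{a,j}]$. We also want finite sets $S_{a,b}$ such that
\begin{equation}\label{eq:pair}
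\big|\,\|\pi_F(y_ay_b)\|-\|\pi_{F'}(y_ay_b)\|\,\big|<\delta
\quad\text{whenever }F\cap S_{a,b}=F'\cap S_{a,b}.
\end{equation}
In case (1) we take a $\delta$-support of $y_ay_b$.

In case (2) we can arrange that $S_{a,b}=S_a\cup S_b$. The Hilbert $D_\kappa$-module $\overline{c\mathcal X}$ is countably generated, so by Kasparov's stabilization theorem it is a summand of $\ell^2(D_\kappa)$. This gives an embedding $\overline{cBc}\subseteq\K\otimes D_\kappa$ under which $\|\pi_F(y)\|=\|(\mathrm{id}\otimes\rho_F)(y)\|$. The elements $y_a$ lie in $\overline{cBc}$ and have norm at most $r^2$. Enlarge each $S_a$ so that $y_a$ is within $\delta/(5r^2)$ of an element of $\K\otimes D(S_a)$ of norm at most $r^2$. Then $y_ay_b$ is within $2\delta/5$ of $\K\otimes D(S_a\cup S_b)$, and \eqref{eq:pair} follows from \eqref{eq:local}.

In either case, let $F\subseteq W\times\Lambda$ be given by Lemma~\ref{lem:free}. For $a\in F$ the sets $F$ and $\{a\}$ have the same intersection with $S_a$. Hence
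\begin{equation}\label{eq:single}
\begin{gathered}
\|\pi_F(y_a-y_a^*y_a)\|<\delta,\qquad
\|\pi_F([y_a,n_{a,j}])\|<\delta,\\
s_k(\pi_F(y_a))>1-\delta,\qquad s_{k+1}(\pi_F(y_a))<\delta.
\end{gathered}
\end{equation}
Now let $a,b\in F$ with $a\perp b$. Since $b\notin S_a$ and $\pi_\emptyset(y_a)=0$, we have $\|\pi_b(y_a)\|\leq\|\pi_{\{b\}}(y_a)\|<\delta$. Likewise $\|\pi_a(y_b)\|<\delta$. The operators $\pi_a(y_a)$ and $\pi_b(y_b)$ have norm $1$, so Lemma~\ref{lem:transfer}(1) gives $\|\pi_{\{a,b\}}(y_ay_b)\|<\delta$. The sets $F$ and $\{a,b\}$ have the same intersection with $S_{a,b}$, so \eqref{eq:pair} yields
\begin{equation}\label{eq:orth}
\|\pi_F(y_ay_b)\|<2\delta.
\end{equation}

\smallskip
\noindent\textsc{Step 4: exact relations.}
Apply Step 3 with $\delta=1/l$ to obtain sets $F_l=\{a_l(\ell):\ell\in W\}$, where $a_l(\ell)$ has first coordinate $\ell$. Identify the range of $\pi_{F_l}(c)$ with $\C^d$. By Lemma~\ref{lem:groupoid} there is a $J$-pair $(C_l,K_l)$ with $\pi_{F_l}(cNc)\subseteq K_lC_l$. Up to unitary conjugacy, $M_d(\C)$ has only finitely many commutative unital $*$-subalgebras. After passing to a subsequence and changing the identifications, we may therefore assume that $C_l=C$ for all $l$.

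Take limits along a free ultrafilter on $\N$, and let $K$ be the set of all limits $\lim_lw_l$ with $w_l\in K_l$. Then $K$ is a homomorphic image of the ultraproduct of the $K_l$, so $(C,K)$ is a $J$-pair. For $\ell\in W$ put
\[
x_{\ell,j}=\lim_l\pi_{F_l}(n_{a_l(\ell),j}),\qquad
P_\ell=\sum_{j=1}^rx_{\ell,j}=\lim_l\pi_{F_l}(y_{a_l(\ell)}).
\]
The bounds in Step 2 ensure that these limits exist and that $x_{\ell,j}\in KC$. By \eqref{eq:single}, $P_\ell$ is a projection of rank $k$ that commutes with $x_{\ell,1},\dots,x_{\ell,r}$. It thus lies in the center of the unital $*$-algebra that they generate, and so it is adapted to $(C,K)$. By \eqref{eq:orth}, $P_\ell P_{\ell'}=0$ whenever $\ell$ and $\ell'$ are orthogonal. Since $d=3k$, the projections belonging to any frame in $W$ sum to $1$.

\smallskip
\noindent\textsc{Step 5: the contradiction.}
Let $\xi_1,\dots,\xi_d$ be the basis given by Lemma~\ref{lem:matrix}. For fixed $s$ and $t$, the function $f(\ell)=\langle P_\ell\xi_s,\xi_t\rangle$ satisfies the hypotheses of Lemma~\ref{lem:gleason}. So every entry of $P_{\ell_1}-P_{\ell_2}$ has absolute value less than $1/m$, and
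\[
\|P_{\ell_1}-P_{\ell_2}\|<d/m\leq1.
\]
This is impossible, because $P_{\ell_1}$ and $P_{\ell_2}$ are orthogonal nonzero projections.
\end{proof}

\begin{corollary}
Let $B$ be an AF-algebra with $K_0(B)\cong K_0(D_{\aleph_2})$ as ordered groups, or let $B$ be any $C^*$-algebra Morita equivalent to $D_{\aleph_1}$. Then $B$ is not isomorphic to a graph algebra, an Exel-Laca algebra, or an ultragraph algebra of any cardinality, and $B$ has no Cartan subalgebra.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Remark~\ref{rem:graphs} and the paragraph preceding that remark.
\end{proof}

\subsection{Obstructions from traces}

A simple infinite-dimensional unital $C^*$-algebra has no representations by compact operators, so the proof above does not apply to it. We use its traces instead. Write $T_+(A)$ for the cone of positive tracial functionals on a unital $C^*$-algebra $A$, with the weak$^*$ topology. For an \'etale groupoid $G$, write $M(G)$ for the cone of invariant Radon measures on its unit space $X$, with the topology of pointwise convergence on $C_c(X)$.

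\begin{proposition}\label{prp:measures}
If $\kappa\geq\aleph_2$, then there is no linear homeomorphism from $T_+(D_\kappa)$ onto $M(G)$ for any \'etale groupoid $G$.
\end{proposition}

\begin{proof}
Suppose that $\tau\mapsto\mu_\tau$ is such a map. The characters $\chi_a$ and $\eps$ span distinct extreme rays, and hence so do their images. The infimum of two invariant measures is invariant. So $\mu_{\chi_a}\wedge\mu_\eps$ lies on both rays, and it is zero.

Choose a positive $c\in C_c(X)$ with $\int c\,d\mu_\eps=1$, and define finite measures
\[
\nu_\eps=c\mu_\eps,\qquad \nu_a=c\mu_{\chi_a},\qquad \nu_F=c\mu_{\Tr\circ\rho_F}.
\]
By \eqref{eq:decomp} we have $\nu_\emptyset=3\nu_\eps$ and $\nu_{\{a\}}=\nu_a+2\nu_\eps$, and $\nu_{\{a,b\}}=\nu_a+\nu_b+\nu_\eps$ when $a\perp b$. For a bounded continuous function $h$ on $X$, the map $F\mapsto\nu_F(h)$ extends to a continuous function on the compact space $\Omega$. So for each $\delta>0$ there is a finite set $S$ such that $|\nu_F(h)-\nu_{F'}(h)|<\delta$ whenever $F\cap S=F'\cap S$. We again call $S$ a $\delta$-support. Taking $h=1$, we find a countable set $S_0$ such that $\nu_F(X)=3$ whenever $F\cap S_0=\emptyset$. Then $\nu_a(X)=1$ for $a\notin S_0$.

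Put $W=W_2$, fix $\delta>0$ with $270\,\delta\,|W|^3<3$, and choose $\Lambda\subseteq\kappa$ of cardinality $\aleph_2$ such that $W\times\Lambda$ misses $S_0$. For $a\in W\times\Lambda$ the measures $\nu_a$ and $\nu_\eps$ are mutually singular. So there is a continuous $h_a\colon X\to[0,1]$ with $\nu_a(1-h_a)<\delta$ and $\nu_\eps(h_a)<\delta$. Let $S_a$ be a $\delta$-support of both $h_a$ and $h_a(1-h_a)$, let $S_{a,b}$ be a $\delta$-support of $h_ah_b$, and let $F$ be given by Lemma~\ref{lem:free}.

For $a\in F$, comparison with $\nu_{\{a\}}$ gives
\[
\nu_F(h_a)>1-2\delta\qquad\text{and}\qquad\nu_F(h_a(1-h_a))<4\delta.
\]
For distinct $a,b\in F$ we have $\nu_b(h_a)\leq\nu_{\{b\}}(h_a)<\nu_\emptyset(h_a)+\delta<4\delta$. If $a\perp b$, comparison with $\nu_{\{a,b\}}$ then gives $\nu_F(h_ah_b)<10\delta$.

For $\ell\in W$, let $a$ be the element of $F$ with first coordinate $\ell$, and put $Y_\ell=\{x:h_a(x)>1/2\}$. Our estimates imply that
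\[
\nu_F(Y_\ell)>1-10\delta,\qquad\text{and}\qquad
\nu_F(Y_\ell\cap Y_{\ell'})<40\delta\quad\text{for orthogonal }\ell,\ell'.
\]
Consider a frame in $W$. Since $\nu_F(X)=3$, the points that lie in none of its three sets have measure less than $150\delta$. The points that lie in more than one have measure less than $120\delta$. By the choice of $\delta$, there is a point $x$ that lies in exactly one of the three sets for every frame in $W$. The function $f(\ell)=1_{Y_\ell}(x)$ takes only the values $0$ and $1$, and it has sum $1$ on every frame in $W$. Lemma~\ref{lem:gleason} gives $f(\ell_1)=f(\ell_2)=f(\ell_3)$, which is impossible.
\end{proof}

To pass to a simple algebra we use a familiar device, in which each connecting map sends a small corner through a simple algebra (compare \cite{Goo}).

\begin{theorem}\label{thm:simple}
For every $\kappa\geq\aleph_2$ there is a simple unital AF-algebra $A$ of density $\kappa$ such that $T_+(A)$ is not linearly homeomorphic to $M(G)$ for any \'etale groupoid $G$. No unital $C^*$-algebra whose trace simplex is affinely homeomorphic to $T(A)$ has a $C^*$-diagonal.
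\end{theorem}

\begin{proof}
Write $D=D_\kappa$. By Proposition~\ref{prp:measures}, the first assertion follows once we find $A$ with $T(A)\cong T(D)$. The diagonal embedding of $C(\Omega)$ gives an inclusion
\[
D\subseteq U:=\Big(\bigotimes_{I}M_2(\C)\Big)\otimes M_3(\C).
\]
Put $U_1=\C$ and $U_{j+1}=U_j\otimes(U\otimes U_j)\otimes M_{2^j}(\C)$. The algebras $U$ and $U_j$ are tensor products of full matrix algebras, so each is simple and has a unique tracial state. Let $A_j=D\otimes U_j\subseteq U\otimes U_j$. Then $A_{j+1}=M_{2^j}(A_j\otimes(U\otimes U_j))$, and we define
\[
\phi_j\colon A_j\to A_{j+1},\qquad
\phi_j(x)=\diag(x\otimes1,\dots,x\otimes1,1\otimes x).
\]
Let $A=\varinjlim(A_j,\phi_j)$. It is unital and has density $\kappa$.

Each $A_j$ has a dense subalgebra that is a directed union of finite-dimensional $*$-subalgebras, namely the algebraic tensor product of $\bigcup_{S\text{ finite}}D(S)$ with the matrix factors of $U_j$. The maps $\phi_j$ respect these subalgebras, so $A$ is an AF-algebra. If $x\in A_j$ is nonzero, then the last diagonal entry of $\phi_j(x)$ generates $A_{j+1}$ as an ideal. Every nonzero closed ideal of $A$ meets some $A_j$ nontrivially, so $A$ is simple.

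Restriction to $D$ identifies each $T(A_j)$ with $T(D)$. Let $\sigma$ be the restriction to $D$ of the trace of $U$. Then $\phi_j$ induces the map $\tau\mapsto\sigma+(1-2^{-j})(\tau-\sigma)$. Put $t_j=\prod_{i\geq j}(1-2^{-i})$, so that $t_j>0$ and $t_j\to1$. The formula
\[
\tau\longmapsto\big(\sigma+t_j(\tau-\sigma)\big)_{j\geq1}
\]
defines a continuous affine injection of $T(D)$ into $T(A)=\varprojlim T(A_j)$. If $(\tau_j)$ is any compatible sequence, then $(\tau_j-\sigma)/t_j$ is independent of $j$. Hence $\tau_j$ converges in norm to some $\tau\in T(D)$, and $\tau$ maps to $(\tau_j)$. Thus $T(A)\cong T(D)$.

Finally, suppose that a unital $C^*$-algebra $B$ has a $C^*$-diagonal. Then $B=C_r^*(G,\Sigma)$ for a principal Hausdorff \'etale groupoid $G$ with compact unit space $X$. Every invariant measure gives a trace by composition with the conditional expectation onto $C(X)$. Conversely, by a partition of unity, $B$ is densely spanned by $C(X)$ and by elements of $N$ whose supports have disjoint source and range. Every trace vanishes on the latter elements, so a trace is determined by the invariant measure that it induces on $X$. Hence $T_+(B)\cong M(G)$, and so $T(B)\not\cong T(A)$.
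\end{proof}

\section{A summary of the realization problem}\label{sec:summary}

For a given density, consider the following statements about all unital AF-algebras $A$ of that density.
\begin{enumerate}
\item[(a)] $A$ is Morita equivalent to a groupoid algebra.
\item[(b)] The ordered group $K_0(A)$ is that of an AF-algebra which is a groupoid algebra.
\item[(c)] The cone $T_+(A)$ is the cone of invariant measures of an \'etale groupoid.
\end{enumerate}
Table~\ref{tab:summary} records exactly when each statement holds.

\begin{table}[htp]
\begin{tabular}{||c|c|c|c||}\hline
density & (a) & (b) & (c)\\ \hline
$\aleph_0$ & true & true & true\\
$\aleph_1$ & false & true & true\\
$\aleph_2$ or more & false & false & false\\ \hline
\end{tabular}
\vskip1ex
\caption{Realizations of AF-algebras at each density}\label{tab:summary}
\end{table}

The first row is classical \cite{Ren,Dri}. The negative entries in columns (a) and (b) are Theorem~\ref{thm:main}, and the negative entry in column (c) is Theorem~\ref{thm:simple}. For the two remaining entries, an AF-algebra $A$ of density $\aleph_1$ has $|K_0(A)|\leq\aleph_1$, so Proposition~\ref{prp:aleph1} gives (b). For the groupoid $G$ constructed there, both $M(G)$ and $T_+(A)$ are the cone of positive homomorphisms $K_0(A)\to\R$, which gives (c).

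Theorem~\ref{thm:simple} excludes $C^*$-diagonals, but it does not exclude Cartan subalgebras whose groupoids have isotropy. We do not know whether the ordered $K_0$-group of a \emph{simple} AF-algebra can rule out every groupoid model.

\end{document}
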